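\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[body={16cm,23cm}]{geometry}
\allowdisplaybreaks[3]
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}

\newcommand{\Qb}{{\mathbb Q}}
\newcommand{\Tb}{{\mathbb T}}
\newcommand{\Ts}{{\mathsf T}}
\newcommand{\Ss}{{\mathsf S}}
\newcommand{\As}{{\mathsf A}}
\newcommand{\Bs}{{\mathsf B}}
\newcommand{\Ds}{{\mathsf D}}
\newcommand{\Bm}{{\mathfrak B}}
\newcommand{\Fm}{{\mathfrak F}}
\newcommand{\hf}{\frac{1}{2}}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{Exterior forms, Pl\"ucker relations and Wronskian solutions
of the T-system of type B}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tsuboi obtained a Wronskian solution of the T-system for $U_q(B_r^{(1)})$ by
folding the Q-functions of $U_q(gl(2r|1)^{(1)})$. We give a short and
self-contained proof of this result, with the boundary twist and the function
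$\Qb_\emptyset$ kept general. Each T-function is a pairing of two exterior forms,
and the folding supplies a second expression of it as such a pairing.
With both expressions at hand, every equation of the T-system, including those
at the spinorial node, is one three-term Pl\"ucker relation. No tableau sums
or previously known solutions are used. As a supplement, we derive the
Cherednik-Bazhanov-Reshetikhin type formulas for tensor and spinorial
representations from a single identity for complementary minors, which also
covers non-rectangular Young diagrams.
\end{abstract}
Keywords: Baxter Q-function, Pl\"ucker relation, QQ-relation, T-system,
Wronskian solution

\section{Introduction}
This paper gives a short proof of the main result of \cite{T21}.

The T-system \cite{KNS93} is a set of bilinear difference equations obeyed by
the commuting transfer matrices of a quantum integrable model and by their
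eigenvalues, the T-functions (see \cite{KNS10} for a review). It has two kinds of
determinant solutions. Those of Cherednik-Bazhanov-Reshetikhin (CBR) type
express a general T-function through the fundamental ones. For
$U_q(B_r^{(1)})$ they were found in \cite{KOS95,KNH96}. Those of Wronskian type
have bounded size and are built from Baxter Q-functions. They were obtained
for $U_q(A_r^{(1)})$ in \cite{KLWZ96}, for $U_q(C_r^{(1)})$ in \cite{KOSY01}
and for $U_q(gl(M|N)^{(1)})$ in \cite{T09}.

For $U_q(B_r^{(1)})$, Tsuboi proposed a Wronskian solution as a reduction of the
one for $U_q(gl(2r|1)^{(1)})$ \cite{T11}, and proved it in \cite{T21}
(see \cite{T23} for other reductions). That proof has three stages. First, an
extra relation among the fundamental T-functions, \eqref{T+T} below, is checked by
column operations and Laplace expansions. Next, the Wronskians are converted into
CBR-type determinants. This uses tableau sums, the supersymmetric CBR formula,
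and the theorem of \cite{T09} which identifies tableau sums with Wronskians.
Finally, [Theorem 5.1 in \cite{KOS95}] is invoked to see that these determinants
solve the T-system.

All three stages can be omitted. The Q-functions form two families of
decomposable exterior forms on a $2r$-dimensional space, and the T-functions are
pairings of these forms. The reduction implies that a pairing does not change
when the two families are interchanged. The equations at the spinorial node
then become Pl\"ucker relations, just like the equations at the other nodes.
The only outside facts needed are the Desnanot-Jacobi identity and the
three-term Pl\"ucker relation.

The use of Pl\"ucker relations for Wronskian solutions goes back to
\cite{KLWZ96}. We take the language of exterior forms from Kazakov, Leurent and
Volin \cite{KLV15}, who treated $gl(M|N)$ in this way. Solutions written as pairings
of Q-vectors were given for simply laced algebras in \cite{ESV20}
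(see also \cite{FFK20}). In a related direction, Bi \cite{Bi26} recently wrote the
$q$-characters of Kirillov-Reshetikhin modules of all untwisted types as generalized
minors of simply laced groups. Our contribution is the symmetry \eqref{dual} and its
use, together with the mixed quadruples \eqref{diamL} and \eqref{diamR}, at
the spinorial node.

In section 2, we rewrite the Q- and T-functions for $U_q(gl(2r|1)^{(1)})$ in
terms of exterior forms. In section 3, we impose the reduction, state the
theorem and prove it. The proof ends in subsection 3.3. Subsection 3.4 is a
supplement, which recovers the relation \eqref{T+T} and the CBR-type formulas of
\cite{T21}. Section 4 contains concluding remarks.

\section{T- and Q-functions for $U_q(gl(2r|1)^{(1)})$}
The definitions in this section are those of \cite{T09,T21}, and the formulas are
variants of ones in \cite{T09,KLV15}. We include the proofs.

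\subsection{Notation}
Fix $r\ge 2$ and set
\begin{align}
n=2r,\qquad \Bm=\{1,2,\dots,n\},\qquad f=n+1,\qquad \Fm=\{f\}.
\end{align}
For $b\in\Bm$ and $I\subset\Bm$, put $b^*=n+1-b$ and $I^*=\{b^*\mid b\in I\}$.
We write $\langle a,b\rangle=\{a,a+1,\dots,b\}$, which is empty if $b<a$.
For a function $F$ of the spectral parameter $u$, the symbol $F^{[k]}$ means
$F(u+k\hbar)$ or $F(uq^{k\hbar})$, according as the shift is additive or
multiplicative.

The twist parameters $z_1,\dots,z_{n+1}$ are distinct non-zero complex numbers.
From the outset we take them in the form required by the reduction:
\begin{align}
z_{b^*}=z_b^{-1}\quad\text{for}\quad b\in\Bm,\qquad z_f=-1 .
\end{align}
Powers of $z_b$ are defined by logarithms with $\log z_{b^*}=-\log z_b$.
For $i,j\in\Bm$ and $I\subset\Bm$, set
\begin{align}
\theta_{ij}=\frac{z_j-z_i}{z_i^{\hf}z_j^{\hf}},\qquad
d_I=\prod_{\substack{i,j\in I\\ i<j}}\theta_{ij},\qquad
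c_I=\prod_{b\in I}(z_b^{\hf}+z_b^{-\hf}),\qquad
z_I^k=\prod_{b\in I}z_b^k ,
\end{align}
and $\kappa=c_{\langle 1,r\rangle}$. Then
\begin{align}
z_\Bm^k=1,\qquad c_\Bm=\kappa^2,\qquad c_{I^*}=c_I,\qquad
\theta_{j^*i^*}=\theta_{ij}. \label{consts}
\end{align}

We work in the exterior algebra generated by $e_1,\dots,e_n$ over the field of
functions of $u$. Let $e_I$ be the product of the $e_b$, $b\in I$, in increasing order.
The twist is absorbed by letting the shift act on the generators:
\begin{align}
(Fe_I)^{[k]}=z_I^{k/2}F^{[k]}e_I .
\end{align}
For an $n$-form $X$, and for two forms $X,Y$ of complementary degrees, define
the functions $\vol(X)$ and $(X|Y)$ by
\begin{align}
\kappa X=\vol(X)\,d_\Bm e_\Bm,\qquad (X|Y)=\vol(X\wedge Y^{[n-1]}).
\end{align}
Both operations commute with shifts, since $z_\Bm^k=1$.

\subsection{QQ-relations}
Let $\Qb_I$, $I\subset\Bm\sqcup\Fm$, be meromorphic functions, none of them
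identically zero.\footnote{This condition and the distinctness of the $z_i$ are
implicit in \cite{T21}, where the Q-functions and the differences $z_i-z_j$ occur
in denominators.} We abbreviate $\Qb_{I\cup\{i\}}$ to $\Qb_{I,i}$, and so on.
The QQ-relations read
\begin{align}
(z_i-z_j)\Qb_I\Qb_{I,i,j}
&=z_i\Qb_{I,i}^{[1]}\Qb_{I,j}^{[-1]}-z_j\Qb_{I,i}^{[-1]}\Qb_{I,j}^{[1]},
\label{QQb}\\
(z_i+1)\Qb_{I,i}\Qb_{I,f}
&=z_i\Qb_I^{[-1]}\Qb_{I,i,f}^{[1]}+\Qb_I^{[1]}\Qb_{I,i,f}^{[-1]},
\label{QQf}
\end{align}
where $i,j\in\Bm\setminus I$, $i\ne j$, and $f\notin I$ in \eqref{QQf}.
Put $\phi=\Qb_\emptyset$ and
\begin{align}
g_0=\phi^{-1},\qquad g_m=\prod_{j=1}^{m-1}\phi^{[m-2j]},\qquad\text{so that}\quad
g_m^{[-1]}g_m^{[1]}=g_{m-1}g_{m+1}\quad(m\ge1). \label{g}
\end{align}
We collect the Q-functions into two families of forms $\As_m$ and $\Bs_m$,
$0\le m\le n$. With $X$ standing for either $\As$ or $\Bs$, they are
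\begin{align}
X_m=\sum_{I\subset\Bm,\ |I|=m}d_I\,X(I)\,e_I,\qquad
\As(I)=\Qb_I,\qquad \Bs(I)=\frac{\kappa}{c_I}\Qb_{I,f}. \label{forms}
\end{align}
In particular $\As_0=\phi$ and $\Bs_0=\kappa\Qb_f$.

The bosonic relations \eqref{QQb} imply that these forms are decomposable:
\begin{align}
X_1^{[1-m]}\wedge X_1^{[3-m]}\wedge\dots\wedge X_1^{[m-1]}
=X_m\prod_{j=1}^{m-1}X_0^{[m-2j]}\qquad(1\le m\le n). \label{wron}
\end{align}
To prove this for $X=\As$, let $w_I$ be the coefficient of $e_I$ on the left, where
$m=|I|$, and put $w_\emptyset=1$. Thus $w_I=\det(z_b^{k/2}\Qb_b^{[k]})$, with
rows $b\in I$ and columns $k=1-m,3-m,\dots,m-1$. If $i<j$ and all the elements of $I$
lie between $i$ and $j$, the Desnanot-Jacobi identity gives
\begin{align}
w_Iw_{I,i,j}=z_i^{-\hf}z_j^{\hf}\,w_{I,i}^{[-1]}w_{I,j}^{[1]}
-z_i^{\hf}z_j^{-\hf}\,w_{I,i}^{[1]}w_{I,j}^{[-1]} .
\end{align}
The non-zero functions $g_{|I|}d_I\Qb_I$ obey the same recursion, by \eqref{QQb},
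\eqref{g} and $d_Id_{I,i,j}=\theta_{ij}d_{I,i}d_{I,j}$. They agree with $w_I$ for
$|I|\le1$, and hence for all $I$. The functions $\Bs(I)$ also satisfy \eqref{QQb},
because $c_Ic_{I,i,j}=c_{I,i}c_{I,j}$. So the same argument applies to $X=\Bs$.

Splitting off the first or the last factor in \eqref{wron}, we get
\begin{align}
X_m^{[-1]}=\frac{X_1^{[-m]}}{X_0^{[1-m]}}\wedge X_{m-1},\qquad
X_m^{[1]}=X_{m-1}\wedge\frac{X_1^{[m]}}{X_0^{[m-1]}} . \label{rec}
\end{align}
The two families are linked by the fermionic relation \eqref{QQf} for
$I=\emptyset$. In terms of $\pi=\Bs_1/\phi$, it reads
\begin{align}
\pi^{[-1]}+\pi^{[1]}=\frac{\Bs_0\,\As_1}{\phi^{[-1]}\phi^{[1]}} . \label{ferm}
\end{align}
It follows that
\begin{align}
\Bs_m=\pi^{[1-m]}\wedge\As_{m-1}=\As_{m-1}\wedge\pi^{[m-1]}\qquad(1\le m\le n).
\label{mix}
\end{align}
Indeed, this is trivial for $m=1$. If it holds for $m$, then
$\Bs_m\wedge\pi^{[m-1]}=0$, and therefore
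\begin{align*}
\Bs_{m+1}^{[1]}
&=\Bs_m\wedge\frac{\Bs_1^{[m+1]}}{\Bs_0^{[m]}}
=\Bs_m\wedge\frac{\As_1^{[m]}}{\phi^{[m-1]}}
&&\text{[by \eqref{rec}, \eqref{ferm}]}\\
&=\pi^{[1-m]}\wedge\As_{m-1}\wedge\frac{\As_1^{[m]}}{\phi^{[m-1]}}
=\pi^{[1-m]}\wedge\As_m^{[1]}
&&\text{[by \eqref{mix} for $m$, \eqref{rec}].}
\end{align*}
Reversing the signs of the shifts and the order of the factors gives
$\Bs_{m+1}^{[-1]}=\As_m^{[-1]}\wedge\pi^{[m-1]}$. This completes the induction.

\subsection{Wronskian-type expressions of T-functions}
Let $\Ds=\prod_{1\le i<j\le n}(z_i-z_j)=(-1)^rd_\Bm$. For a set $S$ of positive
integers with $|S|=n-1$ and $|S|=n$, respectively, define the normalized Wronskians
\begin{align}
W_{\{0\}\sqcup S}&=\frac{(-1)^r\kappa^2}{\Ds\prod_{j\in S}\phi^{[2j-2]}}
\begin{vmatrix}
\left(\dfrac{\Qb_{b,f}}{z_b+1}\right)_{b\in\Bm}&
\left(z_b^{j-1}\Qb_b^{[2j-1]}\right)_{b\in\Bm,\,j\in S}
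\end{vmatrix},\\
W_S&=\frac{(-1)^r\kappa}{\Ds\prod_{j\in S}\phi^{[2j-2]}}
\begin{vmatrix}
\left(z_b^{j-1}\Qb_b^{[2j-1]}\right)_{b\in\Bm,\,j\in S}
\end{vmatrix}.
\end{align}
For $0\le a\le n-1$ and $s\ge0$, the T-functions are
\begin{align}
\Ts_{a,s}&=\phi^{[n-1-a+s]}\,
W^{[a-s-n+1]}_{\langle0,n-a-1\rangle\sqcup\langle n-a+s,n+s-1\rangle},
\label{Tdef}\\
\Ss_s&=\phi^{[r+s-\hf]}\phi^{[-r-s-\hf]}\,
W^{[-r-s-\hf]}_{\langle1,r\rangle\sqcup\langle r+s+1,n+s\rangle}.
\label{Sdef}
\end{align}
In the notation of \cite{T21}, they are $\Ts^{\Bm,\Fm}_{a,s}$ and
$\kappa\,\Ts^{\Bm,\emptyset\,[-\hf]}_{r,s}$. The factors $\phi$ in these four
equations make up the normalization functions called $\Psi$ there.

Multiply the row $b$ of each determinant by $z_b^{\hf}$, which does not change its
value. The columns become the components of the one-forms $v_0=\Bs_1$ and
$v_j=\As_1^{[2j-1]}/\phi^{[2j-2]}$ ($j\ge1$), so that
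\begin{align}
W_K=\vol(v_{k_1}\wedge\dots\wedge v_{k_n})\quad\text{for}\quad
K=\{k_1<\dots<k_n\}. \label{Wvol}
\end{align}
By \eqref{wron} and \eqref{mix}, blocks of consecutive columns are given by
\begin{align}
v_{k+1}\wedge\dots\wedge v_{k+m}=\frac{\As_m^{[2k+m]}}{\phi^{[2k]}}\quad(k\ge0),
\qquad v_0\wedge\dots\wedge v_{m-1}=\Bs_m^{[m-1]} . \label{blocks}
\end{align}
Each of \eqref{Tdef} and \eqref{Sdef} consists of two such blocks. The factors $\phi$
cancel, and we obtain
\begin{align}
\Ts_{a,s}=\bigl(\Bs_{n-a}^{[-s]}\big|\As_a^{[s]}\bigr),\qquad
\Ss_s=\bigl(\As_r^{[-s-\hf]}\big|\As_r^{[s+\hf]}\bigr). \label{pair1}
\end{align}

\subsection{Pl\"ucker relation}
We call a quadruple of forms $(U;X,X';\widehat U)$ a \emph{diamond} if $U$ is
decomposable and there are one-forms $x,x'$ such that
\begin{align}
X=x\wedge U,\qquad X'=U\wedge x',\qquad \widehat U=x\wedge U\wedge x' .
\end{align}
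A shift of a diamond is a diamond. If $(U;X,X';\widehat U)$ and
$(V;Y,Y';\widehat V)$ are diamonds and $\deg X+\deg Y=n$, then
\begin{align}
(X|Y)(X'|Y')=(X|Y')(X'|Y)+(\widehat U|V)(U|\widehat V). \label{pl}
\end{align}
To see this, absorb the shift by $n-1$ into the second diamond. After changing
the signs of $x$ and $y$ if necessary, we have $X=U\wedge x$,
$\widehat U=U\wedge x\wedge x'$, $Y=V\wedge y$ and $\widehat V=V\wedge y\wedge y'$.
Put $[xy]=\vol(U\wedge V\wedge x\wedge y)$. The first four pairings in \eqref{pl}
equal $[xy]$, $[x'y']$, $[xy']$ and $[x'y]$ up to the common sign $(-1)^{\deg V}$.
The last two equal $[xx']$ and $[yy']$. Hence \eqref{pl} is the three-term Pl\"ucker
relation $[xy][x'y']=[xy'][x'y]+[xx'][yy']$ for determinants with $n-2$ common
columns.

By \eqref{rec} and \eqref{mix}, the following quadruples are diamonds:
\begin{align}
{\mathcal D}_m(X)&=\bigl(X_{m-1};\,X_m^{[-1]},\,X_m^{[1]};\,X_{m+1}\bigr)
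\qquad(X=\As,\Bs;\ 1\le m\le n-1),\\
{\mathcal L}&=\bigl(\As_{r-1};\,\As_r^{[-1]},\,\Bs_r;\,\Bs_{r+1}^{[-1]}\bigr),
\label{diamL}\\
{\mathcal R}&=\bigl(\As_{r-1};\,\Bs_r,\,\As_r^{[1]};\,\Bs_{r+1}^{[1]}\bigr).
\label{diamR}
\end{align}
For ${\mathcal D}_m(X)$, the one-forms $x$ and $x'$ are those in \eqref{rec}.
We get ${\mathcal L}$ from ${\mathcal D}_r(\As)$ on replacing $x'$ by $\pi^{[r-1]}$,
and ${\mathcal R}$ on replacing $x$ by $\pi^{[1-r]}$.

\section{T- and Q-functions for $U_q(B_r^{(1)})$}
\subsection{Reduction of Q-functions}
From now on we impose the reduction of \cite{T11,T21}:
\begin{align}
\Qb_I=\Qb_{\Bm\setminus I^*,f}\quad\text{for all}\quad I\subset\Bm . \label{red}
\end{align}
In particular $\Qb_{\Bm,f}=\phi$ and $\Qb_\Bm=\Qb_f$.
Put $\overline{\As}=\Bs$ and $\overline{\Bs}=\As$. We claim that
\begin{align}
\bigl(X_m^{[k]}\big|Y_{n-m}^{[l]}\bigr)
=\bigl(\overline X_{n-m}^{[k]}\big|\overline Y_m^{[l]}\bigr)
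\quad\text{for}\quad X,Y\in\{\As,\Bs\} \label{dual}
\end{align}
and for all shifts $k,l$. Expanding the product of the forms \eqref{forms}, we have
\begin{align}
\vol\bigl(X_m^{[k]}\wedge Y_{n-m}^{[l]}\bigr)
=\kappa\sum_{I\sqcup J=\Bm,\ |I|=m}
\frac{z_I^{k/2}z_J^{l/2}}{\prod_{i\in I,\,j\in J}\theta_{ij}}\,
X(I)^{[k]}\,Y(J)^{[l]} . \label{lap}
\end{align}
By \eqref{consts}, the fraction is invariant under $(I,J)\mapsto(J^*,I^*)$.
By \eqref{red} and $c_Ic_J=\kappa^2$,
\begin{align}
\overline X(J^*)=\frac{c_I}{\kappa}\,X(I),\qquad
\overline Y(I^*)=\frac{c_J}{\kappa}\,Y(J),
\end{align}
and the two constants here multiply to $1$. So the two sides of \eqref{dual} agree
term by term.

Applying \eqref{dual} to \eqref{pair1}, we obtain a second expression of each
T-function:
\begin{align}
\Ts_{a,s}=\bigl(\As_a^{[-s]}\big|\Bs_{n-a}^{[s]}\bigr),\qquad
\Ss_s=\bigl(\Bs_r^{[-s-\hf]}\big|\Bs_r^{[s+\hf]}\bigr). \label{pair2}
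\end{align}

\subsection{Wronskian solutions of the T-system}
For $s\ge0$, define
\begin{align}
\begin{split}
\Tb_{a,s}&=g_s^{[a]}g_s^{[n-1-a]}\,\Ts_{a,s}\quad\text{for}\quad 0\le a\le r-1,\\
\Tb_{r,2s}&=g_s^{[r]}g_s^{[r-1]}\,\Ts_{r,s},\qquad
\Tb_{r,2s+1}=(g_sg_{s+1})^{[r-\hf]}\,\Ss_s .
\end{split}\label{sol}
\end{align}
These are the functions of [section 3.3 in \cite{T21}]. The prefactors are the
functions $\Phi$ of that paper, with common factors cancelled.

\begin{theorem}[\cite{T11,T21}]
Under \eqref{QQb}, \eqref{QQf} and \eqref{red}, the functions \eqref{sol} solve
the T-system of type $B_r$. That is, for $s\ge1$,
\begin{align}
\Tb_{a,s}^{[-1]}\Tb_{a,s}^{[1]}
&=\Tb_{a,s+1}\Tb_{a,s-1}+\Tb_{a-1,s}\Tb_{a+1,s}\qquad(1\le a\le r-2),\label{T1}\\
\Tb_{r-1,s}^{[-1]}\Tb_{r-1,s}^{[1]}
&=\Tb_{r-1,s+1}\Tb_{r-1,s-1}+\Tb_{r-2,s}\Tb_{r,2s},\label{T2}\\
\Tb_{r,2s}^{[-\hf]}\Tb_{r,2s}^{[\hf]}
&=\Tb_{r,2s+1}\Tb_{r,2s-1}+\Tb_{r-1,s}^{[-\hf]}\Tb_{r-1,s}^{[\hf]},\label{T3}\\
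\Tb_{r,2s-1}^{[-\hf]}\Tb_{r,2s-1}^{[\hf]}
&=\Tb_{r,2s}\Tb_{r,2s-2}+\Tb_{r-1,s-1}\Tb_{r-1,s},\label{T4}
\end{align}
and the boundary values are
\begin{align}
\Tb_{a,0}=1\quad(1\le a\le r),\qquad
\Tb_{0,s}=\prod_{j=1}^{s}\phi^{[n-s+2j-1]}\phi^{[s-2j]}\quad(s\ge0). \label{bc}
\end{align}
\end{theorem}

The expansions of the solution over $I\sqcup J=\Bm$ given in \cite{T21} are
\eqref{lap} applied to \eqref{pair1}.

\subsection{Proof of the solutions}
We apply \eqref{pl} to three pairs of diamonds. In the table below, the six pairings are
read off from \eqref{pair1}, or from \eqref{pair2} when marked with $\dagger$.
In the first column, $1\le a\le r-1$.
\[
\renewcommand{\arraystretch}{1.55}
\begin{array}{c|ccc}
 &\text{\eqref{T1}, \eqref{T2}}&\text{\eqref{T3}}&\text{\eqref{T4}}\\ \hline
(U;X,X';\widehat U)&{\mathcal D}_{n-a}(\Bs)^{[-s]}&{\mathcal L}^{[\hf-s]}&{\mathcal L}^{[1-s]}\\
(V;Y,Y';\widehat V)&{\mathcal D}_{a}(\As)^{[s]}&{\mathcal R}^{[s-\hf]}&{\mathcal L}^{[s]}\\ \hline
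(X|Y)&\Ts_{a,s}^{[-1]}&\Ts_{r,s}^{[-\hf]}\ \dagger&\Ss_{s-1}^{[-\hf]}\\
(X'|Y')&\Ts_{a,s}^{[1]}&\Ts_{r,s}^{[\hf]}&\Ss_{s-1}^{[\hf]}\ \dagger\\
(X|Y')&\Ts_{a,s+1}&\Ss_s&\Ts_{r,s}\ \dagger\\
(X'|Y)&\Ts_{a,s-1}&\Ss_{s-1}\ \dagger&\Ts_{r,s-1}\\
(\widehat U|V)&\Ts_{a-1,s}&\Ts_{r-1,s}^{[-\hf]}&\Ts_{r-1,s}\\
(U|\widehat V)&\Ts_{a+1,s}&\Ts_{r-1,s}^{[\hf]}\ \dagger&\Ts_{r-1,s-1}\ \dagger
\end{array}
\]
Thus \eqref{T1}--\eqref{T4} hold with the prefactors in \eqref{sol} omitted.
By \eqref{g}, the prefactors multiply all three terms of an equation by the same
function. For the three columns, this function is
\[
(g_{s-1}g_{s+1})^{[a]}(g_{s-1}g_{s+1})^{[n-1-a]},\qquad
(g_{s-1}g_s^2g_{s+1})^{[r-\hf]},\qquad
(g_{s-1}g_s)^{[r-1]}(g_{s-1}g_s)^{[r]},
\]
respectively. This proves \eqref{T1}--\eqref{T4}. Finally, \eqref{blocks} and
\eqref{red} give
\begin{align}
W_{\langle0,n-1\rangle}=\vol(\Bs_n)^{[n-1]}=\Qb_{\Bm,f}^{[n-1]}=\phi^{[n-1]} .
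\label{W0}
\end{align}
Hence $\Ts_{a,0}=\phi^{[n-1-a]}\phi^{[a]}$ and $\Ts_{0,s}=\phi^{[n-1+s]}\phi^{[-s]}$
by \eqref{Tdef}, which is \eqref{bc}. \qed

\subsection{Relation to CBR-type formulas}
The identities in this subsection were steps of the proof in \cite{T21}. We did
not need them above, but they are of independent interest and follow quickly.
By \eqref{blocks}, we have $W_{\langle1,n\rangle}=\kappa\Qb_\Bm^{[n]}/\phi$, and so
$\Tb_{r,1}=\kappa\Qb_\Bm^{[r-\hf]}$. As in \cite{T21}, the remaining fundamental
T-functions are
\begin{align}
\Ts_{a,1}=0\quad(a<0),\qquad
\Ts_{a,1}=\kappa^2\Qb_f^{[n-1-a]}\Qb_\Bm^{[a]}\quad(a\ge n). \label{ext}
\end{align}

We first check the relation of \cite{KOS95}
\begin{align}
\Ts_{a,1}+\Ts_{n-1-a,1}=\Tb_{r,1}^{[r-a-\hf]}\Tb_{r,1}^{[-r+a+\hf]}
\qquad(a\in{\mathbb Z}). \label{T+T}
\end{align}
Put $a'=n-1-a$. If $a<0$ or $a'<0$, this is \eqref{ext} with $\Qb_f=\Qb_\Bm$.
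Otherwise we use \eqref{pair1} for the first term and \eqref{pair2} for the second:
\begin{align*}
\Ts_{a,1}+\Ts_{a',1}
&=\vol\bigl(\As_{a'}^{[-1]}\wedge(\pi^{[a'-1]}+\pi^{[a'+1]})\wedge\As_a^{[n]}\bigr)
&&\text{[by \eqref{mix}]}\\
&=\Bs_0^{[a']}\vol(\As_n^{[a]})=\kappa^2\Qb_\Bm^{[a']}\Qb_\Bm^{[a]}
&&\text{[by \eqref{ferm}, \eqref{wron}].}
\end{align*}

The CBR-type determinants are minors of the matrix
\begin{align}
C_{i0}=\Tb_{r,1}^{[r+2i+\hf]}=\kappa\Qb_\Bm^{[n+2i]},\qquad
C_{ij}=\Ts_{n+i-j,1}^{[i+j]}\qquad(i\ge0,\ j\ge1).
\end{align}
For $s\ge1$ and any splitting $\langle0,n+s-1\rangle=J\sqcup K$ with $|J|=s$,
we claim that
\begin{align}
\det(C_{ij})_{0\le i\le s-1,\ j\in J}
=g_s^{[n+s-1]}\,W_K\prod_{j\in J}\phi^{[2j]} . \label{master}
\end{align}
Put $y_j=v_j/\phi^{[2j]}$. The rows of $C$ give linear relations among these
one-forms:
\begin{align}
\sum_{j=0}^{n+i}(-1)^jC_{ij}\,y_j=0\qquad(i\ge0). \label{lin}
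\end{align}
For $i=0$ this is Cramer's rule for $v_0,\dots,v_n$, because
$C_{0j}=\phi^{[2j]}W_{\langle0,n\rangle\setminus\{j\}}$ by \eqref{Tdef} and the value of
$W_{\langle1,n\rangle}$. To pass from $i$ to $i+1$, shift \eqref{lin} by $2$.
For $j\ge1$ we have $y_j^{[2]}=y_{j+1}$ and $C_{ij}^{[2]}=C_{i+1,j+1}$.
For $j=0$, \eqref{ferm} and \eqref{ext} give
$C_{i0}^{[2]}y_0^{[2]}=C_{i+1,1}y_1-C_{i+1,0}y_0$.

Let $M$ be the matrix with columns $y_0,\dots,y_{n+s-1}$, and keep only the first $s$
rows and $n+s$ columns of $C$. A subscript on a matrix will indicate a choice of columns.
Put $K_0=\langle0,n-1\rangle$ and $J_0=\langle n,n+s-1\rangle$. Then \eqref{lin}
implies the classical identity for complementary minors\footnote{Let
$\widetilde C=((-1)^jC_{ij})$, so that $M\widetilde C^{\,t}=0$, and let $E$ be the unit
matrix of size $n+s$. Take determinants in
$\binom{M}{E_J^{\,t}}\bigl(E_{K_0}\ \ \widetilde C^{\,t}\bigr)
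=\left(\begin{smallmatrix}M_{K_0}&0\\ *&\widetilde C_J^{\,t}\end{smallmatrix}\right)$.
The sign $(-1)^{\sum_{j\in J}j}$ appears on both sides and cancels.}
\begin{align}
\det C_J\,\det M_{K_0}=\det C_{J_0}\,\det M_K .
\end{align}
The matrix $C_{J_0}$ is triangular, with diagonal entries
$\Ts_{0,1}^{[n+2i]}=\phi^{[n+2i-1]}\phi^{[2n+2i]}$. By \eqref{Wvol}, $\det M_K$ is
a fixed constant times $W_K/\prod_{k\in K}\phi^{[2k]}$. Together with \eqref{W0},
this gives \eqref{master}.

Now let $\mu$ be a non-empty Young diagram with conjugate $\mu'$ and
$\mu_1'\le n-1$. Put $\delta=\mu_1'-\mu_1$ and
$K_\mu=\{\mu_k+n-k\mid 1\le k\le n\}$, and define
\begin{gather}
\Ts_\mu=\phi^{[n-1-\delta]}\,W_{K_\mu}^{[\delta-n+1]},\qquad
\Ss_\mu=\phi^{[n-\delta-\hf]}\phi^{[\delta-n-\hf]}\,W_{K_\mu+1}^{[\delta-n-\hf]},\\
\Phi_\mu=\frac{g_{\mu_1}^{[\mu_1']}}{\phi^{[n-1-\delta]}}
\prod_{j=1}^{\mu_1}\phi^{[n-1+\delta-2\mu_j'+2j]} .
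\end{gather}
The first two functions are $\Ts_\mu^{\Bm,\Fm}$ and
$\kappa\,\Ts_\mu^{\Bm,\emptyset\,[-\hf]}$ in \cite{T21}. The complement of $K_\mu$ in
$\langle0,n+\mu_1-1\rangle$ is $\{n-1+j-\mu_j'\mid 1\le j\le\mu_1\}$
[I.(1.7) in \cite{Mac}]. We use \eqref{master} twice: with $s=\mu_1$, $K=K_\mu$
and the shift $\delta-n+1$, and with $s=\mu_1+1$, $K=K_\mu+1$ and the shift
$\delta-n-\hf$. The results are
\begin{gather}
\begin{vmatrix}
\left(\Ts_{\mu_j'+i-j,1}^{[\delta-\mu_j'+i+j-1]}\right)_{1\le i,j\le\mu_1}
\end{vmatrix}
=\Phi_\mu\Ts_\mu, \label{even}\\
\begin{vmatrix}
\left(\Tb_{r,1}^{[\delta-r+2i]}\right)_{0\le i\le\mu_1}&
\left(\Ts_{\mu_j'+i-j,1}^{[\delta-\mu_j'+i+j-\hf]}\right)_{
\substack{0\le i\le\mu_1\\ 1\le j\le\mu_1}}
\end{vmatrix}
=\phi^{[\delta+\hf]}\Phi_\mu^{[\hf]}\Ss_\mu . \label{odd}
\end{gather}
The column of spinorial T-functions occurs exactly when the Wronskian omits the
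column $v_0$. After the order of the rows and of the columns is reversed,
\eqref{even} and \eqref{odd} are the two formulas of [section 3.6 in \cite{T21}].
The first was proved there only for rectangular $\mu$. For $\mu=(s^a)$ they become
\begin{align}
\Tb_{a,s}&=\det\bigl(\Ts_{a-i+j,1}^{[s-i-j+1]}\bigr)_{1\le i,j\le s}\quad(a\le r-1),
\qquad
\Tb_{r,2s}=\det\bigl(\Ts_{r-i+j,1}^{[s-i-j+1]}\bigr)_{1\le i,j\le s},\\
\Tb_{r,2s+1}&=
\begin{vmatrix}
\left(\Ts_{r-i+j,1}^{[s-i-j+\frac32]}\right)_{\substack{1\le i\le s+1\\ 1\le j\le s}}&
\left(\Tb_{r,1}^{[s-2i+2]}\right)_{1\le i\le s+1}
\end{vmatrix},
\end{align}
where the cases $a=0$ and $s=0$ are immediate from \eqref{bc}. Hence the Wronskian
solution coincides with the CBR-type solution of \cite{KOS95}.

\section{Concluding remarks}
In the proof of \eqref{T1}--\eqref{T4}, the fermionic QQ-relations enter only through
\eqref{ferm}, and the reduction of the Q-functions only through \eqref{dual}.
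The shifts by $\pm\hf$ at the spinorial node also have a simple origin. The forms
$\dots,\As_r^{[-1]},\Bs_r,\As_r^{[1]},\Bs_r^{[2]},\dots$ make up a single sequence in
which any two neighbours lie in a diamond, and this sequence advances in steps half as
long as those at the other nodes. The constant functions $\Qb_I=1$ satisfy all our
assumptions, so the proof includes the character solution of the Q-system.

It would be interesting to see whether the reductions to orthosymplectic
superalgebras studied in \cite{T23} lead to symmetries like \eqref{dual}, and whether
these give bilinear equations for the spinorial T-functions in those cases.

\begin{thebibliography}{99}
\bibitem{T21}
Z. Tsuboi, Boson-Fermion correspondence, QQ-relations and Wronskian solutions of the
T-system, Nucl. Phys. B 972 (2021) 115563 [arXiv:2106.08931].

\bibitem{KNS93}
A. Kuniba, T. Nakanishi, J. Suzuki, Functional relations in solvable lattice models I:
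Functional relations and representation theory, Int. J. Mod. Phys. A 9 (1994) 5215.

\bibitem{KNS10}
A. Kuniba, T. Nakanishi, J. Suzuki, T-systems and Y-systems in integrable systems,
J. Phys. A 44 (2011) 103001 [arXiv:1010.1344].

\bibitem{KOS95}
A. Kuniba, Y. Ohta, J. Suzuki, Quantum Jacobi-Trudi and Giambelli formulae for
$U_q(B_r^{(1)})$ from analytic Bethe ansatz, J. Phys. A 28 (1995) 6211
[arXiv:hep-th/9506167].

\bibitem{KNH96}
A. Kuniba, S. Nakamura, R. Hirota, Pfaffian and determinant solutions to a discretized
Toda equation for $B_r$, $C_r$ and $D_r$, J. Phys. A 29 (1996) 1759
[arXiv:hep-th/9509039].

\bibitem{KLWZ96}
I. Krichever, O. Lipan, P. Wiegmann, A. Zabrodin, Quantum integrable models and discrete
classical Hirota equations, Commun. Math. Phys. 188 (1997) 267.

\bibitem{KOSY01}
A. Kuniba, M. Okado, J. Suzuki, Y. Yamada, Difference L operators related to
$q$-characters, J. Phys. A 35 (2002) 1415.

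\bibitem{T09}
Z. Tsuboi, Solutions of the T-system and Baxter equations for supersymmetric spin chains,
Nucl. Phys. B 826 (2010) 399 [arXiv:0906.2039].

\bibitem{T11}
Z. Tsuboi, Wronskian solutions of the T, Q and Y-systems related to infinite dimensional
unitarizable modules of the general linear superalgebra $gl(M|N)$,
Nucl. Phys. B 870 (2013) 92 [arXiv:1109.5524].

\bibitem{T23}
Z. Tsuboi, Folding QQ-relations and transfer matrix eigenvalues: towards a unified
approach to Bethe ansatz for super spin chains, Nucl. Phys. B 1005 (2024) 116607
[arXiv:2309.16660].

\bibitem{KLV15}
V. Kazakov, S. Leurent, D. Volin, T-system on T-hook: Grassmannian solution and twisted
quantum spectral curve, JHEP 12 (2016) 044 [arXiv:1510.02100].

\bibitem{ESV20}
S. Ekhammar, H. Shu, D. Volin, Extended systems of Baxter Q-functions and fused flags I:
simply-laced case, arXiv:2008.10597.

\bibitem{FFK20}
G. Ferrando, R. Frassek, V. Kazakov, QQ-system and Weyl-type transfer matrices in
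integrable $SO(2r)$ spin chains, JHEP 02 (2021) 193 [arXiv:2008.04336].

\bibitem{Bi26}
Y. Bi, Generalized minors, $F$-polynomials and $q$-characters of Kirillov-Reshetikhin
modules, arXiv:2612.26077.

\bibitem{Mac}
I. G. Macdonald, Symmetric functions and Hall polynomials, 2nd edition,
Oxford University Press, 1995.
\end{thebibliography}
\end{document}
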